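\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmix}{\tau_{\mathrm{mix}}}
\newcommand{\tlin}{\tau_{\mathrm{lin}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Gibbs samplers with local convex constraints]{Linear Statistics
Determine the Mixing Time of Gibbs Samplers with Local Convex Constraints}
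\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relaxation time of the Gibbs sampler for a Gaussian distribution is attained
by a linear function, and so is the top eigenvalue of an explicit matrix. We show
that the same formula gives the mixing time from a warm start, up to logarithmic
factors, for uniform, Gaussian and other log-concave distributions on every convex
body defined by local constraints. If each move shares a constraint with at most
$\Delta$ others, the loss is linear in $\Delta$, and this is optimal. A second form
of the bound covers constraints that are shared evenly by many moves. We also show
that the Gibbs sampler on $k\times k$ doubly stochastic matrices has spectral gap
of order $k^{-2}$, the reciprocal of the dimension. The main new tools are a planar
inequality that controls the contribution of the boundary, and a Hardy inequality
for the lengths of chords of a convex body.
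\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Gibbs sampler is a standard way to explore a state space that is cut out by
constraints. Pillai and Smith \cite{PS18} studied Kac's walk on $\mathrm{SO}(n)$
as a model problem of this kind, and pointed out how few effective bounds are
known for such chains. The mixing time of Kac's walk has since been determined up
to constants \cite{PS26,Liu26,Jia26}. In this paper we take up the wider problem
when the constraints are convex.

Let $n\ge2$, let $K\subset\R^n$ be a compact convex set with nonempty interior, and
let $V:K\to\R$ be convex and Lipschitz. The target is the probability measure
\[
\pi(dx)=Z^{-1}e^{-V(x)}\one_K(x)\,dx .
\]
Fix nonzero vectors $\theta_1,\dots,\theta_m$ that span $\R^n$, called
\emph{moves}. The \emph{Gibbs sampler} $\{X_t\}_{t\ge0}$ chooses $i$ uniformly and
draws $X_{t+1}$ from $\pi$ conditioned on the line $X_t+\R\theta_i$. When the moves
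are the coordinate vectors, we call it the \emph{coordinate sampler}. The lengths of
the moves do not affect the chain. We fix them so that, for $X\sim\pi$, the
position of $X$ on its line, measured in units of $\theta_i$, has expected
conditional variance $1$.

The Dirichlet form of the chain is $\cE(f)=\frac12\E[(f(X_1)-f(X_0))^2]$, where
$X_0\sim\pi$. The \emph{spectral gap} is the infimum of $\cE(f)/\Var_\pi(f)$, and the
relaxation time is its reciprocal. Let $\Sigma$ be the covariance matrix of $\pi$,
and let $D=\frac1m\sum_i\theta_i\theta_i^{\top}$. Testing only linear functions
gives
\begin{equation}\label{eq:tlin}
\tlin=\max_{v\neq0}\frac{\Var_\pi(\la v,\cdot\ra)}{\cE(\la v,\cdot\ra)}
=\lambda_{\max}(D^{-1}\Sigma).
\end{equation}
Let $\tmix(M,\epsilon)$ be the least $t$ such that
$\|\mathcal L(X_t)-\pi\|_{\TV}\le\epsilon$ whenever the initial law
$\mathcal L(X_0)$ has density at most $M$ with respect to $\pi$.

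We next measure how the constraints tie the moves together. Let $\nu$ be the
outer unit normal at a point where $K$ has a unique supporting hyperplane. For a
polytope, these are the facet normals. The \emph{share} of move $i$ in $\nu$ is
\[
p_i(\nu)=\frac{|\la\nu,\theta_i\ra|}{\sum_{j}|\la\nu,\theta_j\ra|}.
\]
For $i\ne j$, let $q_{ij}$ be the supremum of $\max(p_i(\nu),p_j(\nu))$ over the
normals for which both shares are positive, or $0$ if there are none. Set
\[
\Delta=\max_i\#\{j\ne i:q_{ij}>0\},\qquad \Gamma=\max_i\sum_{j\ne i}q_{ij}.
\]
Thus each move shares a constraint with at most $\Delta$ others. The number
$\Gamma$ is at most $\Delta$, and is much smaller when each constraint is spread
evenly over many moves. Finally, let $L$ be the infimum of the $l>0$ such that
$\int e^{|\la\theta_i,\nabla V\ra|/l}\,d\pi\le2$ for all $i$. Then $L=0$ for the
uniform distribution, and $L$ is bounded by a universal constant for every Gaussian
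restricted to $K$ (Proposition \ref{prop:examples}).

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $A=1+L^2+\min(\Delta,\Gamma^2)$. There is a universal constant $C$ such that,
for all $M\ge4$ and $0<\epsilon\le\frac14$,
\[
\frac{\tlin}{512}\ \le\ \tmix(M,\epsilon)\ \le\
C\,A\,\tlin\,\log^7\Big(\frac{A\,\tlin\,M}{\epsilon}\Big).
\]
\end{theorem}

The linear dependence on $\Delta$ cannot be improved (Proposition
\ref{prop:sharp}). The exponent $7$ is only what the proof gives.

Our second result concerns the uniform distribution on $k\times k$ doubly
stochastic matrices. The Gibbs sampler for this target picks two rows and two
columns at random, and resamples the four entries where they meet subject to the
row and column sums \cite{DG95,CDS10}.

\begin{theorem}\label{thm:birk}
There is a universal $c>0$ such that, for all sufficiently large $k$, the spectral
gap of this chain lies between $ck^{-2}$ and $(k-1)^{-2}$.
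\end{theorem}

The lower bound in Theorem \ref{thm:birk} uses the Kannan--Lov\'asz--Simonovits
(KLS) conjecture, whose proof appears in the recent preprint \cite{BKL26}. With
Klartag's published bound \cite{Kla23} in its place, the same argument gives
$c/(k^2\log k)$. Theorem \ref{thm:main} uses only published results.

\subsection{Motivations}

Gibbs samplers for linearly constrained parameters are routine in Bayesian
statistics \cite{GSL92}. Their speed is often judged by analogy with the
unconstrained Gaussian case, where the relaxation time equals $\tlin$ \cite{Ami96}
(see also \cite{RS97}). Theorem \ref{thm:main} justifies the analogy for local
constraints, and Proposition \ref{prop:sharp} shows that in general it can fail by
a factor of order $n$.

In geometry, the KLS conjecture says that linear functions determine the
relaxation time of reflected Brownian motion in a convex body. Theorem
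\ref{thm:main} is the corresponding statement for the Gibbs sampler. For random
surfaces with hard constraints, it reduces the speed of the heat-bath dynamics to
an equilibrium quantity, the top eigenvalue of the covariance matrix.

\subsection{Previous Work}

Diaconis, Lebeau and Michel \cite{DLM12} studied samplers of this type on a fixed
polytope. Bounds polynomial in the dimension for the coordinate sampler were found
by Laddha and Vempala \cite{LV23} and by Narayanan and Srivastava \cite{NS22}. Kook
and Vempala \cite{KV26} proved that, for the uniform distribution on a body
containing a unit ball, the relaxation time is $O(n^3\psi)$, where $\psi$ is the
Poincar\'e constant. These bounds address the worst body of a given dimension, and
can be far from the truth for a particular one. For random Lipschitz functions on
a graph of bounded degree, for example, \cite{KV26} gives $n^3\|\Sigma\|_{\Op}$
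steps up to logarithms. We show that from a warm start the answer is
$n\|\Sigma\|_{\Op}$.

Ascolani, Lavenant and Zanella \cite{ALZ24} proved sharp entropy contraction in
terms of the condition number of a strongly log-concave target. Their smoothness
assumption excludes hard constraints that involve two or more coordinates. Sharp
results with such constraints are known for special models, such as one-dimensional
interfaces \cite{CLL22} and tables with two columns \cite{Smi13}. We know of no
earlier bound of the right order for doubly stochastic matrices. The recent results
on binary tables \cite{FQW26} and on exact sampling of integer tables \cite{OAI26}
concern different state spaces and algorithms.

\subsection{Our Contributions}

We test a function against the divergence of a vector field. This dual approach to
the Gibbs sampler is due to Kook and Vempala \cite{KV26}. Their fields vanish on
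the whole boundary of $K$, which costs a power of the dimension. We use the gradient
of a solution of the Neumann problem, as in the $H^{-1}$ method of convex geometry
(see \cite{BK20}). This field is only tangent to the boundary, so a boundary term
remains.

Our contribution is a bound on that term with no polynomial loss in the dimension.
It rests on a planar inequality (Lemma \ref{lem:cross}) and on a Hardy inequality
for chord lengths (Proposition \ref{prop:hardy}), which we prove with Klartag's
needle decomposition \cite{Kla17}. For doubly stochastic matrices we remove the
boundary term altogether, using the fact that there are many more moves than
dimensions.

\subsection{Notation}

The letters $C,c$ denote positive universal constants that may change from line to
line. We write $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm and for Lebesgue
measure. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra_\pi$ for the norm and inner
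product of $L^2(\pi)$. Boundary values of functions in the Sobolev space $H^1(K)$
are traces. We set $\partial_i=\la\theta_i,\nabla\ra$ and $\nu_i=\la\nu,\theta_i\ra$.

Let $P_i$ be conditional expectation given the line in direction $\theta_i$. The
transition operator is $P=\frac1m\sum_iP_i$, so $0\le P\le\Id$ and
$\cE(f)=\frac1m\sum_i\|f-P_if\|^2$. For bounded $f$ we take a version of $P_if$ that
is defined everywhere, is constant on each such line, and is bounded by
$\|f\|_\infty$.

All quantities in Theorem \ref{thm:main} are invariant under affine maps. In its
proof we therefore assume that $\pi$ has mean $0$ and that $D=\Id$, and we write
$\tau=\tlin$. For every $v$, the number $\la v,\theta_i\ra^2$ is an expected
conditional variance of $\la v,\cdot\ra$, so it is at most $\la v,\Sigma v\ra$. Hence
\begin{equation}\label{eq:norm}
\Sigma\le\tau\,\Id,\qquad|\theta_i|^2\le\tau,\qquad
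n=\frac1m\sum_i|\theta_i|^2\le\tau .
\end{equation}

For $z\in\R$ let $K_z=\{x\in K:V(x)\le z\}$, so that
$e^{-V}\one_K=\int\one_{K_z}e^{-z}\,dz$. For $x\in K_z$, the \emph{chord length} in
direction $i$ is
\[
\ell_i(x,z)=|\{t\in\R:x+t\theta_i\in K_z\}| .
\]
Let $\sigma$ be the measure $Z^{-1}e^{-z}\,\mathcal H^{n-1}(dx)\,dz$ on
$\{(x,z):x\in\partial K,\ z\ge V(x)\}$. Its first marginal is surface measure
weighted by the density of $\pi$.

\section{Proof Strategy}\label{sec:strategy}

For $\phi\in H^2(K)$ put $\phi_i=\partial_i\phi$ and
$\cG\phi=\la\nabla V,\nabla\phi\ra-\Tr\nabla^2\phi$. The proof starts from an
integration by parts.

\begin{lemma}[Basic Identity]\label{lem:identity}
For bounded $f$ and $\phi\in H^2(K)$,
\begin{equation}\label{eq:identity}
\la f,\cG\phi\ra_\pi=\frac1m\sum_i\la f-P_if,\ \phi_i\,\partial_iV-\partial_i\phi_i\ra_\pi-B,
\qquad B=\frac1m\sum_i\int(P_if)\,\nu_i\phi_i\,d\sigma .
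\end{equation}
\end{lemma}

\begin{proof}
If $F$ is bounded and constant on lines in direction $\theta_i$, and
$g\in H^1(K)$, then
\begin{equation}\label{eq:parts}
\la F,\ g\,\partial_iV-\partial_ig\ra_\pi=-\int Fg\,\nu_i\,d\sigma .
\end{equation}
For smooth $g$ this follows by integrating $\partial_i(ge^{-V})$ along each line,
and the general case follows by density. Since $D=\Id$, we have
$\cG\phi=\frac1m\sum_i(\phi_i\partial_iV-\partial_i\phi_i)$. Now apply
\eqref{eq:parts} with $F=P_if$ and $g=\phi_i$.
\end{proof}

\subsection{Informal Description}

Given $f$ with mean zero, we choose $\phi$ with $\cG\phi$ close to $f$ and with
$\la\nu,\nabla\phi\ra=0$ on $\partial K$. The left side of \eqref{eq:identity} is
then of order $\|f\|^2$. The sum on the right is roughly
$\sqrt{\tau\cE(f)}\,\|f\|$. So if $B$ were absent, we would obtain
$\|f\|^2\lesssim\tau\cE(f)$.

The boundary condition says that $\sum_i\nu_i\phi_i=0$. Therefore $B$ depends only on
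the differences $P_if-P_jf$ at boundary points where chords in directions $i$ and
$j$ meet. On a plane parallel to $\theta_i$ and $\theta_j$, such a difference has the
form $g(x_2)-h(x_1)$. A function of this form is controlled on the boundary by its
$L^2$ norm in the interior, with no smoothness at all. This control weakens where
the chords are short. The remaining task is to show that $\nabla\phi$ cannot
concentrate on short chords.

\section{Technical Lemmas}\label{sec:technical}

\subsection{Planar Estimates}

These two lemmas are elementary, and are proved in Appendix \ref{sec:appendix}.

\begin{lemma}[Crossing Chords]\label{lem:cross}
For bounded $f$ and all $i,j$,
\[
\int(P_if-P_jf)^2\,\min(|\nu_i|\ell_i,\,|\nu_j|\ell_j)\,d\sigma
\le84\,\|P_if-P_jf\|^2 .
\]
\end{lemma}

\begin{lemma}[Small Sets]\label{lem:small}
Let $Q\subset\R^2$ be a bounded convex set of positive area, and let
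$\iota:Q\to\R^n$ be an affine map whose image has diameter at most $R$. Let
$0<\eta\le\frac14$, and let $S\subset Q$ satisfy $|S|\le32\eta^2|Q|$. Then for
$g\in C^1(\R^n)$,
\[
\int_Sg^2\circ\iota\le C\eta^2\int_Q\big(g^2+R^2\log^2(1/\eta)\,|\nabla g|^2\big)\circ\iota .
\]
\end{lemma}

\subsection{Probability Estimates}

The next three lemmas are known. The \emph{Poincar\'e constant} of a probability
measure $\mu$ is the least $\psi$ such that $\Var_\mu(g)\le\psi\int|\nabla g|^2d\mu$
for all smooth $g$.

\begin{lemma}[Log-Concave Measures]\label{lem:lc}
Let $\mu$ be a log-concave probability measure on $\R^d$.
\begin{enumerate}
\item[(a)] If $h\ge0$ is concave on the support of $\mu$ and has mean $\bar h>0$, then
$\mu(h\le t)\le t/\bar h$ for $t>0$, and $\int h^r\,d\mu\le r!\,\bar h^r$ for integers
$r\ge1$.
\item[(b)] If $d=1$ and $\mu$ has density $\rho$ and variance $v$, then
$\sup\rho\le v^{-1/2}$ and $\mu(\rho\le t\sup\rho)\le t$. If $\mu([-r,r])\ge\frac34$,
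then $v\le Cr^2$.
\item[(c)] If $\mu$ has covariance at most $b\,\Id$, then its Poincar\'e constant
satisfies $\psi\le Cb\log(2d)$. Every $1$-Lipschitz function $u$ with mean zero
satisfies $\mu(|u|>r)\le Ce^{-cr/\sqrt\psi}$.
\end{enumerate}
\end{lemma}

In (a), the tail $\mu(h>t)$ is log-concave in $t$, and the two bounds are classical
for such tails \cite[Chapter 2]{BP65}. Part (b) is in \cite[Section 5]{LV07} and
\cite{Bor74}. Part (c) is Klartag's theorem \cite{Kla23}, followed by the
concentration inequality of \cite{GM83}. From now on we fix
\[
T=C\tau\log(2n),
\]
with $C\ge1$ so large that $T$ bounds the Poincar\'e constant of $\pi$.

\begin{lemma}[Needles; {\cite[Theorems 1.2 and 1.5]{Kla17}}]\label{lem:needles}
Let $\mu$ be a probability measure with a smooth positive log-concave density on an
open convex set $\Omega\subset\R^n$, and let $0<\mu(U)<1$. There are a $1$-Lipschitz
function $u$, a partition of almost all of $\Omega$ into line segments $J$ (possibly
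unbounded), and a disintegration of $\mu$ into probability measures $\mu_J$ on them,
with the following properties. For almost every $J$, the function $u$ is an
arclength parameter on $J$, the measure $\mu_J$ has a log-concave density, and
$\mu_J(U)=\mu(U)$.
\end{lemma}

\begin{lemma}[Neumann Problem]\label{lem:neumann}
On the domain $\{\phi\in H^2(K):\la\nu,\nabla\phi\ra=0\text{ on }\partial K\}$, the
operator $\cG$ is self-adjoint in $L^2(\pi)$, and
\[
\la\phi,\cG\phi\ra_\pi=\|\nabla\phi\|^2,\qquad\|\nabla^2\phi\|\le\|\cG\phi\| .
\]
For bounded $f$ and $t>0$ we have
$\|\nabla e^{-t\cG}f\|_\infty\le(2t)^{-1/2}\|f\|_\infty$.
\end{lemma}

The domain is identified by $H^2$ regularity on convex sets
\cite[Theorem 3.2.1.3]{Gri85}. The two inequalities are the Bochner and
Bakry--\'Emery estimates for nonnegative curvature. They require no smoothness of
$K$ or $V$; see \cite{Gig18} and \cite{AGS14} respectively.

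\section{Boundary Argument}\label{sec:boundary}

We use the following estimate, whose proof is deferred to Section \ref{sec:chords}.
Here and there, $0<\delta<\frac18$ and $\lambda=\log(1/\delta)$.

\begin{prop}[Hardy Inequality for Chords]\label{prop:hardy}
For each $i$ there is a set $E_i\subset\partial K\times\R$ with
$\int_{E_i}|\nu_i|\,d\sigma\le C\delta$ such that, for all $g\in H^1(K)$,
\[
\int_{E_i^c}g^2\,\frac{|\nu_i|}{\ell_i}\,d\sigma\le C\lambda^5\big(\|g\|^2+T\|\nabla g\|^2\big).
\]
\end{prop}

\begin{lemma}[Boundary Term]\label{lem:boundary}
Let $f$ be bounded, and let $\phi$ in the domain of $\cG$ have bounded gradient. Put
$N^2=\|\nabla\phi\|^2+T\|\nabla^2\phi\|^2$. Then the term $B$ in
\eqref{eq:identity} satisfies
\[
|B|\le C\sqrt{A\lambda^5\cE(f)}\;N+CA\delta\sqrt T\,\|f\|_\infty\|\nabla\phi\|_\infty .
\]
\end{lemma}

\begin{proof}
Write
\[
F_i=P_if,\qquad e_i=\|f-F_i\|,\qquad a_i=|\nu_i|\ell_i,\qquad
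N_i^2=\|\phi_i\|^2+T\|\nabla\phi_i\|^2 .
\]
Then $\frac1m\sum_ie_i^2=\cE(f)$ and $\|F_i-F_j\|\le e_i+e_j$. Since $D=\Id$, we also
have $\frac1m\sum_iN_i^2=N^2$. Put $H=2\sqrt T\|f\|_\infty\|\nabla\phi\|_\infty$. By
\eqref{eq:norm}, $|F_i-F_j||\phi_i|\le H$.

Since $\sum_i\nu_i\phi_i=0$ on the boundary, any weights $w_j(x,z)\ge0$ with sum one
give
\begin{equation}\label{eq:weights}
|B|\le\frac1m\sum_{i\ne j}\int w_j\,|\nu_i|\,|F_i-F_j|\,|\phi_i|\,d\sigma .
\end{equation}
We choose the weights in two ways.

\emph{The case $\Delta\le\Gamma^2$.} At each point, put all the weight on the first
index $j^*$ that maximizes $a_j$ among the $j$ with $\nu_j\neq0$. Wherever $\nu_i\ne0$
we have $a_i=\min(a_i,a_{j^*})$, and either $j^*=i$ or $q_{ij^*}>0$. So Lemma
\ref{lem:cross} gives
\[
\int(F_i-F_{j^*})^2a_i\,d\sigma\le84\sum_{j:\,q_{ij}>0}(e_i+e_j)^2 .
\]
Apply Cauchy--Schwarz on $E_i^c$, using $\nu_i^2=a_i\cdot|\nu_i|/\ell_i$. By
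Proposition \ref{prop:hardy},
\[
\int|\nu_i|\,|F_i-F_{j^*}|\,|\phi_i|\,d\sigma
\le C\lambda^{5/2}N_i\Big(\sum_{j:\,q_{ij}>0}(e_i+e_j)^2\Big)^{1/2}+C\delta H .
\]
The average over $i$ of the inner sum is at most $4\Delta\cE(f)$. Hence
$|B|\le C\sqrt{\Delta\lambda^5\cE(f)}\,N+C\delta H$.

\emph{The case $\Gamma^2<\Delta$.} Take $w_j=p_j(\nu)$. Then
\[
w_j|\nu_i|=\max(p_i,p_j)\min(|\nu_i|,|\nu_j|)\le q_{ij}\min(|\nu_i|,|\nu_j|).
\]
We also have
\[
\min(|\nu_i|,|\nu_j|)^2\le\min(a_i,a_j)\Big(\frac{|\nu_i|}{\ell_i}+\frac{|\nu_j|}{\ell_j}\Big).
\]
Apply Cauchy--Schwarz on $E_i^c\cap E_j^c$. Then use Lemma \ref{lem:cross}, and
Proposition \ref{prop:hardy} in both directions $i$ and $j$ with $g=\phi_i$. This
bounds the $(i,j)$ integral in \eqref{eq:weights} by
\[
Cq_{ij}\big(\lambda^{5/2}(e_i+e_j)N_i+\delta H\big).
\]
The symmetric matrix $(q_{ij})$, with zero diagonal, has row sums at most $\Gamma$
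and hence operator norm at most $\Gamma$. Summing gives
$|B|\le C\Gamma\sqrt{\lambda^5\cE(f)}\,N+C\Gamma\delta H$. In this case $\Gamma$ and
$\Gamma^2$ are both at most $A$.
\end{proof}

\section{Relating Mixing Times to Linear Statistics}\label{sec:mixing}

We start with the lower bound, which is a standard test function argument.

\begin{lemma}[Lower Bound]\label{lem:lower}
Suppose that the law of $h$ under $\pi$ has density at most $b$. Then
$\tmix(4,\frac14)\ge(512\,b^2\cE(h))^{-1}$.
\end{lemma}

\begin{proof}
For the stationary chain,
\[
\E[(h(X_t)-h(X_0))^2]=2\la h,(\Id-P^t)h\ra_\pi\le2t\,\cE(h).
\]
The first quartile and the median of $h$ differ by at least $1/(4b)$. Start from
$\pi$ conditioned on $h$ being below its first quartile, which has density at most
$4$. The probability that $h(X_t)$ exceeds the median is then at most
$128b^2t\,\cE(h)$. At time $\tmix(4,\frac14)$ it must be at least $\frac14$.
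\end{proof}

The upper bound comes from a weak Poincar\'e inequality, in the sense of
\cite{RW01}.

\begin{theorem}[Weak Poincar\'e Inequality]\label{thm:weak}
Let $0<s<1$, and let $f$ be bounded with mean zero and
$\|f\|^2\ge s\|f\|_\infty^2$. Then
\[
\|f\|^2\le CA\tau\log^6(A\tau/s)\,\cE(f).
\]
\end{theorem}

\begin{proof}
Let $\phi=\int_0^Te^{-t\cG}f\,dt$, so that $\cG\phi=f-e^{-T\cG}f$. On functions with
mean zero we have $\cG\ge1/T$. The spectral theorem and Lemma \ref{lem:neumann}
therefore give
\begin{equation}\label{eq:phi}
\begin{gathered}
\la f,\cG\phi\ra_\pi\ge\tfrac12\|f\|^2,\qquad\|\nabla\phi\|^2\le T\|f\|^2,\\
\|\nabla^2\phi\|\le\|f\|,\qquad\|\nabla\phi\|_\infty\le\sqrt{2T}\,\|f\|_\infty .
\end{gathered}
\end{equation}
Set $\delta=c_0s/(AT)$, with $c_0$ a small universal constant. Then
$A\delta T\|f\|_\infty^2\le c_0\|f\|^2$, and Lemma \ref{lem:boundary} gives
\begin{equation}\label{eq:B}
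|B|\le C\sqrt{AT\lambda^5\cE(f)}\,\|f\|+\tfrac14\|f\|^2 .
\end{equation}

We turn to the other terms in \eqref{eq:identity}. By \eqref{eq:norm},
\[
\frac1m\sum_i\|\partial_i\phi_i\|^2\le\frac\tau m\sum_i\|\nabla\phi_i\|^2
=\tau\|\nabla^2\phi\|^2\le T\|f\|^2 .
\]
By the definition of $L$, the integral of $(\partial_iV)^2$ over the set
$\{|\partial_iV|>2L\lambda\}$ is at most $CL^2\delta$. Also
$\|\phi_i\|_\infty^2\le2T^2\|f\|_\infty^2$. Therefore
\[
\frac1m\sum_i\|\phi_i\,\partial_iV\|^2
\le4L^2\lambda^2\|\nabla\phi\|^2+CL^2\delta T^2\|f\|_\infty^2\le CL^2\lambda^2T\|f\|^2 .
\]
Insert these bounds, \eqref{eq:phi} and \eqref{eq:B} into \eqref{eq:identity}, and use
Cauchy--Schwarz. We obtain $\frac14\|f\|^2\le C\sqrt{AT\lambda^5\cE(f)}\,\|f\|$. Since
$2\le n\le\tau$, both $T/\tau$ and $\lambda$ are at most $C\log(A\tau/s)$.
\end{proof}

\begin{remark}[Estimating Mixing Times]
The matrices $\Sigma$ and $D$ are expectations under $\pi$, and so are the lengths of
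the moves that enter $\Gamma$. They can be estimated from samples produced by any
method. One set of samples can therefore be used to compare different sets of moves
without running the corresponding chains.
\end{remark}

\section{Short Chords of Convex Bodies}\label{sec:chords}

We prove Proposition \ref{prop:hardy}. Fix $i$ and write $\theta=\theta_i$.

\subsection{The Space of Chords}

For $(y,z)\in\theta^\perp\times\R$, let $I(y,z)=\{t:y+t\theta\in K_z\}$ and
$\ell=|I|$. Let $\Omega$ be the interior of the set on which $I$ is nonempty. The
epigraph of $V$ is convex, so $\Omega$ is convex and $\ell$ is concave and positive on
it. Give $\Omega$ the finite measure $\mu=Z^{-1}|\theta|e^{-z}\,dy\,dz$, and let
$\bar\mu=\mu/\mu(\Omega)$. For $g\ge0$,
\begin{equation}\label{eq:fubini}
\int g\,d\pi=\int_\Omega\int_Ig(y+t\theta)\,dt\,d\mu .
\end{equation}
In other words, we can sample $\pi$ by drawing $(y,z)$ from the probability measure
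$\ell\,d\mu$, and then drawing $t$ uniformly from $I$. In particular, the mean of $\ell$
under $\bar\mu$ is $\bar\ell=1/\mu(\Omega)$.

Our normalization of $\theta$ says that $\E\Var(t\mid y)=1$. All the chords above a
given $y$ contain a common point $t_0(y)$, a minimizer of $V$ on that line. Hence
\[
\frac1{12}\int\ell^3d\mu=\E\Var(t\mid y,z)\le1\le\E[(t-t_0)^2]\le\frac13\int\ell^3d\mu .
\]
By Jensen's inequality and Lemma \ref{lem:lc}(a),
$\bar\ell^{\,2}\le\int\ell^3d\mu\le6\bar\ell^{\,2}$. Therefore
$\frac12\le\bar\ell^{\,2}\le12$, and a second use of Lemma \ref{lem:lc}(a) gives
\begin{equation}\label{eq:mass}
\tfrac14\le\mu(\Omega)\le\sqrt2,\qquad\bar\mu(\ell\le\eta)\le\sqrt2\,\eta\quad(\eta>0).
\end{equation}
For $S\subset\Omega$ it follows that $\bar\mu(S)\le\sqrt2\eta+\frac4\eta\int_S\ell\,d\mu$.
Optimizing in $\eta$,
\begin{equation}\label{eq:rare}
\bar\mu(S)\le5\Big(\int_S\ell\,d\mu\Big)^{1/2}.
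\end{equation}

We draw two consequences from \eqref{eq:rare}. First, let $v\in\theta^\perp$ be a unit
vector. Chebyshev's inequality for $\pi$ gives
$\bar\mu(|\la v,y\ra|>20\sqrt\tau)\le\frac14$. By Lemma \ref{lem:lc}(b), the covariance
of $y$ under $\bar\mu$ is at most $C\tau\,\Id$. Equip $\Omega$ with the Euclidean metric
$|dy|^2+b\,dz^2$, where $b=\tau/\Var_{\bar\mu}(z)$. In this metric, $\bar\mu$ has
covariance at most $C\tau\,\Id$ and Poincar\'e constant at most $CT$.

Second, let $S_R$ be the set of chords that are not contained in the slab
$\{|t||\theta|\le R\}$. At least a third of each such chord lies outside
$\{|t||\theta|\le R/2\}$. Since $t|\theta|=\la x,\theta\ra/|\theta|$ is $1$-Lipschitz
with mean zero under $\pi$, Lemma \ref{lem:lc}(c) and \eqref{eq:rare} give
\begin{equation}\label{eq:slab}
\bar\mu(S_R)\le Ce^{-cR/\sqrt T}.
\end{equation}

\subsection{Reduction to the Plane}

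\begin{lemma}\label{lem:interior}
There is a set $\Omega'\subset\{\ell\ge\delta\}$ with
$\mu(\Omega\setminus\Omega')\le C\delta$ such that, for all $g\in C^1(\R^n)$,
\[
\int_{\Omega'}\frac1{\ell^2}\int_Ig^2\,dt\,d\mu\le C\lambda^5\big(\|g\|^2+T\|\nabla g\|^2\big).
\]
\end{lemma}

\begin{proof}
Let $U=\{\ell\ge\frac14\}$. By \eqref{eq:mass}, $\bar\mu(U)\ge\frac12$. The chords in $U$
contribute at most $16\|g\|^2$, so if $\bar\mu(U)=1$ we take $\Omega'=U$. Otherwise apply
Lemma \ref{lem:needles} to $\bar\mu$ and $U$, and subtract a constant so that $u$ has
mean zero. Put
\[
G=\{\ell\ge\delta,\ |u|\le R\}\setminus S_R,\qquad R=C\sqrt T\lambda .
\]
If the constant in $R$ is large enough, then \eqref{eq:mass}, \eqref{eq:slab} and Lemma
\ref{lem:lc}(c) give $\bar\mu(G^c)\le3\delta$. Call a segment $J$ \emph{good} if
$\mu_J(G^c)\le\frac14$. By Markov's inequality, the other segments have total mass at
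most $12\delta$. Let $\Omega'$ be the part of $G$ that lies on good segments.

Fix a good segment, parametrize it by $r=u$, and let $\rho(r)$ be the density of
$\mu_J$. Set $h_0=\frac18\sup\rho$. For $0<h\le h_0$, consider the planar convex set
\[
Q_h=\{(r,t):\rho(r)\ge h,\ |r|\le R,\ t\in I(r),\ |t||\theta|\le R\}.
\]
Its image under the affine map $\iota(r,t)=y(r)+t\theta$ has diameter at most $3R$. If
$r\in G$ and $\rho(r)\ge h$, then the whole of $I(r)$ is a vertical chord of $Q_h$. We
have $\mu_J(G\cap U)\ge\frac14$, while $\mu_J(\rho<h_0)\le\frac18$ by Lemma
\ref{lem:lc}(b). Thus $Q_h$ has positive width $w$ in the $r$ direction, and has a
vertical chord of length at least $\frac14$.

Let $\delta\le\eta\le\frac14$. The length of a vertical chord of $Q_h$ is concave in
$r$. Therefore $|Q_h|\ge w/8$, and the vertical chords of length at most $\eta$ lie above
a set of length at most $4\eta w$. Their union has area at most
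$4\eta^2w\le32\eta^2|Q_h|$. Lemma \ref{lem:small} now gives
\[
\int_{G\cap\{\ell\le\eta,\ \rho\ge h\}}\int_{I(r)}g^2\,dt\,dr
\le C\eta^2\int_{\{\rho\ge h\}}\int_{I(r)}\big(g^2+R^2\lambda^2|\nabla g|^2\big)\,dt\,dr .
\]
Integrate over $0<h\le h_0$. This produces the weight $\min(\rho,h_0)$, which lies
between $\rho/8$ and $\rho$. Then integrate over the good segments and use
\eqref{eq:fubini}:
\[
\int_{\Omega'\cap\{\ell\le\eta\}}\int_Ig^2\,dt\,d\mu
\le C\eta^2\big(\|g\|^2+T\lambda^4\|\nabla g\|^2\big).
\]
Finally, divide the chords with $\delta\le\ell\le\frac14$ into at most $C\lambda$ dyadic
classes $\eta/2<\ell\le\eta$, and sum over the classes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hardy}]
A point $x\in\partial K\cap K_z$ with $\nu_i\ne0$ is an endpoint of its chord.
Projection from $\partial K$ to $\theta^\perp$ has Jacobian $|\nu_i|/|\theta|$. Hence, for
$\Phi\ge0$,
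\begin{equation}\label{eq:ends}
\int\Phi\,|\nu_i|\,d\sigma\le\int_\Omega\ \sum_{t\in\partial I}\Phi(y+t\theta,z)\,d\mu .
\end{equation}
Let $E_i$ consist of the points $(x,z)$ whose chord is not in $\Omega'$. Then
$\int_{E_i}|\nu_i|\,d\sigma\le2\mu(\Omega\setminus\Omega')\le C\delta$. For
$g\in C^1(\R^n)$, on every chord,
\[
\frac1\ell\max_Ig^2\le\frac2{\ell^2}\int_Ig^2\,dt+2\int_I(\partial_ig)^2\,dt .
\]
Integrate over $\Omega'$, and use \eqref{eq:ends}, Lemma \ref{lem:interior} and
$|\theta|^2\le T$. This proves the inequality for smooth $g$. It extends to $H^1(K)$ by
density, because the trace is continuous and $\ell_i\ge\delta$ outside $E_i$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For the lower bound, let $h$ be a linear function that attains \eqref{eq:tlin} and has
variance one. Its density is at most $1$ by Lemma \ref{lem:lc}(b), and
$\cE(h)=1/\tau$. Lemma \ref{lem:lower} gives the claim.

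For the upper bound, let $1+f_t$ be the density of $X_t$ with respect to $\pi$. Then
$f_{t+1}=Pf_t$ and $\|f_t\|_\infty\le M$. Since $0\le P\le\Id$, we have
$\|f_{t+1}\|^2\le\|f_t\|^2-\cE(f_t)$. As long as $\|f_t\|\ge\epsilon$, Theorem
\ref{thm:weak} applies with $s=\epsilon^2/M^2$ and gives
\[
\|f_{t+1}\|^2\le\Big(1-\frac{c}{A\tau\log^6(A\tau M/\epsilon)}\Big)\|f_t\|^2 .
\]
Thus $\|f_t\|\le\epsilon$ after the stated number of steps. The total variation distance
is at most $\|f_t\|/2$. \qed

\subsection{Examples}

In this subsection we return to the original coordinates.

\begin{prop}\label{prop:examples}
\leavevmode
\begin{enumerate}
\item[(a)] If $V$ is a convex polynomial of degree at most two, then $L\le C$ for every
$K$ and every set of moves.
\item[(b)] Take a connected graph of maximum degree $d$, with $n$ free vertices and at
least one vertex pinned at height $0$. Let $\pi$ be uniform on the real height
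functions with $|x_u-x_v|\le1$ on every edge. For the coordinate sampler,
$\Delta\le d$ and
\[
3n\|\Sigma\|_{\Op}\le\tlin\le24d^2n\|\Sigma\|_{\Op}.
\]
\item[(c)] Let $k\ge3$, and let $\pi$ be uniform on the nonnegative arrays indexed by
$\{1,\dots,k\}^r$ whose axis-parallel lines all have sum $k$. Use the $\binom k2^r$ moves
$\bigotimes_{s=1}^r(e_{a_s}-e_{b_s})$ with $a_s<b_s$. Then $\Gamma\le2^r$ and
$(k-1)^r\le\tlin\le24(2k)^r$.
\end{enumerate}
\end{prop}

In (c), for fixed $r$, the mixing time from a warm start is therefore equal to the
dimension, up to logarithmic factors.

\begin{proof}
(a) Let $Q=\nabla^2V$. By the Brascamp--Lieb inequality, the conditional variance on a
line in direction $\theta_i$ is at most $1/\la Q\theta_i,\theta_i\ra$. So
$\la Q\theta_i,\theta_i\ra\le1$. By the same inequality, the affine function
$\partial_iV$ has variance at most $\la Q\theta_i,\theta_i\ra$ under every exponential
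tilt of $\pi$. It is therefore subgaussian about its mean, with parameter $1$. By
\eqref{eq:parts}, \eqref{eq:ends} and \eqref{eq:mass}, that mean is at most $2\sqrt2$ in
absolute value.

(b) The bound on $\Delta$ is clear. Each difference $x_u-x_v$ along an edge is
symmetric and log-concave on $[-1,1]$, so it exceeds $1-t$ in absolute value with
probability at most $t$. Taking $t=1/(2d)$, each coordinate chord has length at least
$1/d$ with probability at least $\frac12$. Its length is never more than $2$. Thus $nD$
is diagonal, with entries between $1/(24d^2)$ and $\frac13$.

(c) The arrays span an affine space parallel to $(\one^\perp)^{\otimes r}$, of dimension
$(k-1)^r$. The lower bound on $\tlin$ is \eqref{eq:norm}. The group $S_k^r$ acts
irreducibly on this space, and transitively on the moves up to sign. Hence $\Sigma$ and
$D$ are scalar, and $\tlin=\Tr\Sigma/\Tr D$.

Every entry has mean $1$, so Lemma \ref{lem:lc}(a) gives $\Tr\Sigma\le k^r$. It also shows
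that, with probability at least $\frac12$, all $2^{r-1}$ entries decreased by a given move
exceed $2^{-r}$. So $\Tr D\ge2^r\cdot4^{-r}/24$. Finally, each facet is the zero set of an
entry, and is shared equally by the $(k-1)^r$ moves that change that entry. Each move
changes $2^r$ entries, so $\Gamma\le2^r$.
\end{proof}

The next example is modelled on the slow movement of cut points in Gibbs samplers for
ordinal data \cite{Cow96}.

\begin{prop}[Sharpness]\label{prop:sharp}
Let $1\le k\le n/2$, and let $\pi$ be uniform on
\[
K=\{x\in[0,1]^n:x_a\le x_b\text{ whenever }a\le k<b\le2k\}.
\]
The coordinate sampler has $\Delta=k$ and $\tlin\le Cn$, but $\tmix(4,\frac14)\ge ckn$.
\end{prop}

\begin{proof}
The two groups of $k$ coordinates are the $k$ smallest and the $k$ largest of $2k$
independent uniform variables, each group in random order. By exchangeability, a linear
function of one group whose coefficient vector $v$ sums to zero has variance at most
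$|v|^2$. By the Efron--Stein inequality, the sum of a group has variance at most $k$.
Hence $\Sigma\le C\,\Id$. Every coordinate chord has mean length at least $\frac12$, so
$\tlin\le Cn$.

Let $h=\min_{k<b\le2k}x_b$. Its law is $\mathrm{Beta}(k+1,k)$, with density at most
$C\sqrt k$. Let $h_b$ be the same minimum with $x_b$ replaced by $1$. Then
$\sum_b(h-h_b)^2$ is the square of a single spacing of the uniform variables, so
\[
\cE(h)\le\frac1n\sum_b\|h-h_b\|^2\le\frac1{2nk^2}.
\]
Lemma \ref{lem:lower} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:birk}}\label{sec:birk}

Scale the matrices so that rows and columns sum to $k$, and let $K$ be the resulting
polytope. We use the Hilbert--Schmidt metric on the space $W$ of matrices with zero row
and column sums. The upper bound on the gap follows from Proposition
\ref{prop:examples}(c). Its proof also shows that $\Sigma\le4\,\Id$. So the Poincar\'e
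constant $\psi$ of $\pi$ is at most $C\log k$ by Lemma \ref{lem:lc}(c). The main theorem
of \cite{BKL26} is that the logarithm in that lemma can be dropped, which gives
$\psi\le C$. We will prove that, for large $k$ and bounded $f$ with mean zero,
\begin{equation}\label{eq:birk}
\|f\|^2\le C(1+\psi)k^2\cE(f).
\end{equation}

For $\alpha=(a,b,i,j)\in\{1,\dots,k\}^4$, let $\theta_\alpha=(e_a-e_i)(e_b-e_j)^\top$.
These moves are not normalized, and we set $P_\alpha=\Id$ when $\theta_\alpha=0$. For
$v\in W$ and real numbers $s_\alpha$,
\begin{equation}\label{eq:frame}
v=k^{-2}\sum_\alpha v_{ab}\theta_\alpha,\qquad
\Big|\sum_\alpha s_\alpha\theta_\alpha\Big|^2\le4k^2\sum_\alpha s_\alpha^2,\qquad
\sum_\alpha\|f-P_\alpha f\|^2\le k^4\cE(f).
\end{equation}
The second relation is dual to the identity
$\sum_\alpha\la v,\theta_\alpha\ra^2=4k^2|v|^2$.

Fix $0<\gamma<\frac14$, to be chosen later, and put $\chi_{ab}=\min(x_{ab}/\gamma,1)$.
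Let $\beta(x)$ be the largest average of $1-\chi_{ab}$ over a row or a column. Set
$\zeta=\min(1,(2-100\beta)_+)$. Then $\zeta=0$ when $\beta\ge\frac1{50}$, and
\begin{equation}\label{eq:zeta}
1-\zeta\le100\beta,\qquad|\nabla\zeta|\le\frac{100}{\gamma\sqrt k}.
\end{equation}
We write $C_\gamma$ for constants that depend only on $\gamma$.

\subsection{Matrices with Few Small Entries}

\begin{lemma}\label{lem:bulk}
We have
\[
\int\zeta f^2\,d\pi\le C_\gamma k\sqrt{(1+\psi)\cE(f)}\,\|f\|
+\frac{100\sqrt\psi}{\gamma\sqrt k}\|f\|^2 .
\]
\end{lemma}

\begin{proof}
Let $u=-\nabla\cG^{-1}f$. By Lemma \ref{lem:neumann}, we have $\operatorname{div}u=f$,
$\|\nabla u\|\le\|f\|$ and $\|u\|^2\le\psi\|f\|^2$. Moreover, $u_{ab}=0$ on the facet
$\{x_{ab}=0\}$.

Put $\omega_\alpha=\chi_{aj}\chi_{ib}\chi_{ij}$, and define a linear map $M_x:W\to W$ by
\[
M_xv=k^{-2}\sum_\alpha\omega_\alpha(x)\,v_{ab}\,\theta_\alpha .
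\]
For each $(a,b)$, the average of $1-\omega_\alpha$ over $(i,j)$ is at most $3\beta$. So
\eqref{eq:frame} gives $|v-M_xv|^2\le12\beta|v|^2$. Hence $\|M_x^{-1}\|_{\Op}\le2$ when
$\beta\le\frac1{50}$. If $x_{pq}=0$ and $v_{pq}=0$, then every term of $M_xv$ vanishes at
the entry $(p,q)$. Thus $M_x$ preserves the subspace $\{v_{pq}=0\}$, and so does its
inverse.

Define $w=\zeta M_x^{-1}u$, with $w=0$ where $\zeta=0$. The matrix $\zeta M_x^{-1}$ is
Lipschitz in $x$. So $w\in H^1(K)$, and $w_{ab}=0$ on the facet $\{x_{ab}=0\}$. Let
$\partial$ range over the derivatives along an orthonormal basis of $W$. Since
$|\nabla\omega_\alpha|\le3/\gamma$, \eqref{eq:frame} gives
$\sum_\partial|(\partial M_x)v|^2\le36\gamma^{-2}|v|^2$. Differentiating $M_xw=\zeta u$,
we obtain
\[
\|w\|^2+\|\nabla w\|^2\le C_\gamma(1+\psi)\|f\|^2 .
\]

Now $\zeta u=\sum_\alpha g_\alpha\theta_\alpha$, where
$g_\alpha=k^{-2}\omega_\alpha w_{ab}$. When $\theta_\alpha\ne0$, the function $g_\alpha$
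vanishes on all four facets that are not parallel to $\theta_\alpha$. By
\eqref{eq:parts}, $\la P_\alpha f,\partial_\alpha g_\alpha\ra_\pi=0$. Since
$|\theta_\alpha|\le2$, we also have
$\sum_\alpha\|\partial_\alpha g_\alpha\|^2\le C_\gamma k^{-2}(\|w\|^2+\|\nabla w\|^2)$.
Therefore
\[
\la f,\operatorname{div}(\zeta u)\ra_\pi
=\sum_\alpha\la f-P_\alpha f,\partial_\alpha g_\alpha\ra_\pi
\le C_\gamma k\sqrt{(1+\psi)\cE(f)}\,\|f\| .
\]
Finally, $\operatorname{div}(\zeta u)=\zeta f+\la\nabla\zeta,u\ra$, and we apply
\eqref{eq:zeta}.
\end{proof}

\subsection{Matrices with Many Small Entries}

\begin{lemma}\label{lem:corner}
We have
\[
\int\beta f^2\,d\pi\le96k^2\cE(f)+\Big(C\sqrt\gamma+\frac{2\log k}k\Big)\|f\|^2 .
\]
\end{lemma}

\begin{proof}
We begin with a general bound. Let $0<r<s$. Suppose that the functions
$0\le\kappa_\alpha(x)\le k^{-2}$ vanish unless $x_{ab}\le r$ and $x_{aj},x_{ib}\ge s$. For
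such $x$ and for $0\le t\le s$, the matrix $x'=x+t\theta_\alpha$ lies in $K$. Suppose also
that $\kappa_\alpha(x)\le\bar\kappa_\alpha(x')$, for nonnegative functions with
$\sum_\alpha\bar\kappa_\alpha\le C_0$ everywhere. Then
\begin{equation}\label{eq:escape}
\int f^2\sum_\alpha\kappa_\alpha\,d\pi\le8k^2\cE(f)+\frac{2C_0r}s\|f\|^2 .
\end{equation}
To see this, start from
\[
f(x)^2\le2f(x')^2+4(f-P_\alpha f)(x)^2+4(f-P_\alpha f)(x')^2 .
\]
Multiply by $\kappa_\alpha(x)$, integrate over $x$, average over $t\in[0,s]$, and sum over
$\alpha$. Translations preserve Lebesgue measure, so by \eqref{eq:frame} the last two
terms contribute at most $8k^2\cE(f)$. In the first term, for a given $x'$, the condition
$0\le x'_{ab}-t\le r$ confines $t$ to an interval of length $r$. This proves
\eqref{eq:escape}.

Let $\Phi(x)$ be the fraction of entries of $x$ that are at most $\sqrt\gamma$. First apply
\eqref{eq:escape} with $r=\sqrt\gamma$, $s=\frac12$ and
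\[
\kappa_\alpha=k^{-4}\one_{\{x_{ab}\le\sqrt\gamma\}}(x_{aj}-\tfrac12)_+(x_{ib}-\tfrac12)_+,
\qquad\bar\kappa_\alpha=k^{-4}x_{aj}x_{ib}.
\]
Rows and columns sum to $k$, so we may take $C_0=1$, and
$\sum_\alpha\kappa_\alpha\ge\Phi/4$. Hence
\begin{equation}\label{eq:Phi}
\int\Phi f^2\,d\pi\le32k^2\cE(f)+16\sqrt\gamma\,\|f\|^2 .
\end{equation}

Next let $N_a$ count the entries of row $a$ that are at most $\gamma$, and put
$\rho_a=e^{N_a}/\sum_{a'}e^{N_{a'}}$. A move changes each count by at most $2$, and so
changes $\rho_a$ by a factor of at most $e^4$. Since the entropy of $(\rho_a)$ is at most
$\log k$, we have $\sum_a\rho_aN_a\ge\max_aN_a-\log k$. Apply \eqref{eq:escape} with
$r=\gamma$, $s=\sqrt\gamma$ and
\[
\kappa_\alpha=k^{-3}\rho_a\one_{\{x_{ab}\le\gamma,\ x_{ib}>\sqrt\gamma\}}(x_{aj}-\tfrac12)_+,
\qquad\bar\kappa_\alpha=e^4k^{-3}\rho_ax_{aj}.
\]
Here $C_0=e^4$. For each $a$, the indicator equals one for at least $kN_a-k^2\Phi$ pairs
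$(b,i)$. So
\[
\sum_\alpha\kappa_\alpha\ge\frac12\Big(\frac{\max_aN_a-\log k}k-\Phi\Big).
\]
Together with \eqref{eq:Phi}, this gives
\[
\int\frac{\max_aN_a}k\,f^2\,d\pi\le48k^2\cE(f)+\Big(C\sqrt\gamma+\frac{\log k}k\Big)\|f\|^2 .
\]
The same bound holds for columns. Since $1-\chi_{ab}\le\one_{\{x_{ab}\le\gamma\}}$, adding
the two bounds proves the lemma.
\end{proof}

By \eqref{eq:zeta}, $\|f\|^2\le\int\zeta f^2d\pi+100\int\beta f^2d\pi$. Apply Lemmas
\ref{lem:bulk} and \ref{lem:corner}. Choose $\gamma$ to be a small universal constant, and
then take $k$ large. Since $\psi\le C\log k$, the multiples of $\|f\|^2$ on the right sum
to at most $\frac12\|f\|^2$. What remains is
\[
\|f\|^2\le Ck\sqrt{(1+\psi)\cE(f)}\,\|f\|+Ck^2\cE(f).
\]
This implies \eqref{eq:birk}. Bounded functions are dense in $L^2(\pi)$, so Theorem
\ref{thm:birk} follows. \qed

\section{Discussion}

Theorem \ref{thm:main} concerns warm starts, and it cannot be replaced by a bound on the
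spectral gap. Take the coordinate sampler with $V=-x_1$ on the triangle
\[
\{0\le x_1\le1/\eta,\ |x_2-x_1|\le\eta x_1\}.
\]
As $\eta\to0$, the target converges after translation to a fixed law, and $\tlin$ and $A$
stay bounded. But steps near the origin have length $O(\eta)$, so the test function
$(1-x_1)_+$ shows that the gap is $O(\eta^2)$. A gap estimate needs separate information
about the corners, such as Lemma \ref{lem:corner}.

We leave three questions open. The first is the correct power of the logarithm in Theorem
\ref{thm:main}. The second is whether $\Gamma^2$ can be replaced by $\Gamma$. The third is
the mixing time from the worst single doubly stochastic matrix, which Theorem
\ref{thm:birk} does not determine.

\appendix

\section{Proofs of Technical Bounds}\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lem:cross}]
We first prove a planar statement. Let $Q\subset\R^2$ be a convex body, let $\ell_1$ and
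$\ell_2$ be its horizontal and vertical chord lengths, and let $w(x)=g(x_2)-h(x_1)$ with
$g$ and $h$ bounded. We claim that
\begin{equation}\label{eq:planar}
\int_{\partial Q}w^2\min(|\nu_1|\ell_1,|\nu_2|\ell_2)\,ds\le84\int_Qw^2 .
\end{equation}
By symmetry, it is enough to obtain the constant $21$ for the arc on which $\nu_1<0$ and
$\nu_2<0$. A point $p$ of this arc is the left end of its horizontal chord and the bottom
of its vertical chord. By convexity, $Q$ contains the rectangle
$R_p=p+[0,\ell_1/2]\times[0,\ell_2/2]$. For $q\in R_p$,
\[
w(p)=w(q_1,p_2)+w(p_1,q_2)-w(q).
\]
Squaring and averaging over $q$ gives
\[
\frac{w(p)^2}3\le\frac2{\ell_1}\int w(t,p_2)^2\,dt+\frac2{\ell_2}\int w(p_1,t)^2\,dt
+\frac4{\ell_1\ell_2}\int_{R_p}w^2 ,
\]
where the first two integrals are over the chords through $p$. Multiply by the weight in
\eqref{eq:planar} and integrate over the arc. Since $|\nu_1|\,ds=|dp_2|$ and
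$|\nu_2|\,ds=|dp_1|$, each of the first two terms contributes at most $2\int_Qw^2$.

The third term contributes $\int_Qw(q)^2\kappa(q)\,dq$, where, with $\xi=q-p$,
\[
\kappa(q)=4\int_{\{p:\,q\in R_p\}}\min\Big(\frac{|\nu_1|}{\ell_2},\frac{|\nu_2|}{\ell_1}\Big)ds
\le2\int_{\{p:\,q\in R_p\}}\min\Big(\frac{|d\xi_2|}{\xi_2},\frac{|d\xi_1|}{\xi_1}\Big).
\]
On this set of points $p$, both coordinates of $\xi$ are nonnegative. Let $\bar\xi_1$ and
$\bar\xi_2$ be their suprema. The supporting line at $p$ shows that both
$|\nu_1|\bar\xi_1$ and $|\nu_2|\bar\xi_2$ are at most $|\nu_1|\xi_1+|\nu_2|\xi_2$. Hence
each $p$ satisfies $\xi_1\ge\bar\xi_1/2$ or $\xi_2\ge\bar\xi_2/2$. It follows that
$\kappa(q)\le4\log2<3$. The constant for the arc is therefore at most $3(2+2+3)=21$, which
proves \eqref{eq:planar}.

We now prove the lemma. If $\theta_i$ and $\theta_j$ are parallel, there is nothing to
prove. Otherwise, make a linear change of variables so that they are the first two
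coordinate vectors. This leaves the measures $|\nu_i|\,d\sigma$ and $|\nu_j|\,d\sigma$
unchanged. Apply \eqref{eq:planar} to $w=P_if-P_jf$ on each section of $K_z$ with
$x_3,\dots,x_n$ fixed, and integrate against $Z^{-1}e^{-z}\,dx_3\cdots dx_n\,dz$. The right
side becomes $84\|w\|^2$. By the coarea formula, the left side becomes
\[
Z^{-1}\int e^{-z}\int_{\partial K_z}w^2\min(|\nu_i|\ell_i,|\nu_j|\ell_j)\,d\mathcal H^{n-1}\,dz .
\]
This is at least the integral in the lemma, because $\partial K\cap K_z\subset\partial K_z$
and the two normals agree almost everywhere on that set.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:small}]
Put $F=|\nabla g|^2\circ\iota$. For $p\in S$ and $q\in Q$, let $p_s=(1-s)p+sq$. By
Cauchy--Schwarz,
\[
g(\iota p)^2\le2g(\iota q)^2+2R^2\log(1+1/\eta)\int_0^1(s+\eta)F(p_s)\,ds .
\]
Integrate over $p\in S$ and average over $q\in Q$. The first term contributes at most
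$64\eta^2\int_Qg^2\circ\iota$. For the second, we may change variables to $p_s$ either from
$p$ or from $q$. This gives
\[
\frac1{|Q|}\int_S\int_QF(p_s)\,dq\,dp
\le\min\Big(\frac1{(1-s)^2},\frac{32\eta^2}{s^2}\Big)\int_QF
\le\frac{128\,\eta^2}{(s+\eta)^2}\int_QF .
\]
The remaining integral in $s$ produces a second factor of $\log(1+1/\eta)$, and the lemma
follows.
\end{proof}

\end{document}
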